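\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fX}{\mathfrak X}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\Op}{\widehat{\mathcal O}^+}
\newcommand{\Ob}{\overline{\mathcal O}}
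\newcommand{\rH}{\mathrm H}
\newcommand{\rL}{\mathrm L}
\newcommand{\rR}{\mathrm R}
\newcommand{\MM}{\mathbf M}
\newcommand{\HH}{\mathbf H}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sol}{Sol}

\begin{document}

\title[A short proof of the small $p$-adic Simpson correspondence]{A short proof of the small $p$-adic Simpson correspondence for semi-stable formal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Sheng and Wang on a liftable semi-stable formal scheme over $\cO_C$: (1) the integral correspondence between Hitchin-small $v$-bundles and Higgs bundles, and (2) the equivalence of the two Hitchin-small moduli stacks. The period sheaf is written down as a ring of functions on a torsor of lifts, and its cohomology is needed with trivial coefficients only. The proof of (1) uses no cotangent complex, no prismatic theory and no decompletion of representations.
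\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Faltings \cite{Fal} attached to a lifting of an integral model an equivalence between small generalized representations and small Higgs bundles. Abbes, Gros and Tsuji developed this construction in \cite{AGT} and have recently recast it as a twisting operation on Higgs modules \cite{AGT26}. Wang \cite{Wan} gave a version for rigid spaces with good reduction.

For smooth formal schemes, Min and Wang \cite{MW} obtained a global correspondence without inverting $p$, by means of a period sheaf with divided powers. Ansch\"utz, Heuer and Le Bras found this sheaf independently through the Hodge--Tate stack \cite{AHLBa}, and proved an equivalence of moduli stacks over the Hitchin-small locus \cite{AHLBb}. See \cite{Bha26} for a recent account of the approach through stacks. Sheng and Wang \cite{SW} extended both the integral and the moduli-theoretic result to semi-stable formal schemes. The purpose of this paper is to reprove their two theorems more simply.

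\subsection{Main results}
The notation is that of \S\ref{ssec:notation}. Let $\fX$ be a semi-stable formal scheme of relative dimension $d$ over $\cO_C$ with generic fiber $X$, and let $\nu:X_v\to\fX_\et$ be the projection. Fix a flat lifting $\wt\fX$ of the log formal scheme $\fX$ to $\mathbf A_{2,K}$. Put $c=\rho_K(\zeta_p-1)$.

\subsubsection{The integral correspondence}
The two categories below are recalled in Definition \ref{dfn:small}. The sheaf $\cP$ plays the role of $\cO\widehat{\mathbb C}^+_{\pd}$ in \cite{SW}.

\begin{thm}[{\cite[Th.~1.1]{SW}}; Theorem \ref{thm:integral}]\label{thm:main}
The lifting $\wt\fX$ determines a sheaf of $\Op$-algebras $\cP$ on $X_v$ with a Higgs field $\Theta$, which has the following properties.
\begin{enumerate}
\item Let $\cM$ be a Hitchin-small integral $v$-bundle of rank $r$. Then $\rR\nu_*(\cM\otimes\cP)$ lies in degrees $[0,d]$, one has
\[\rL\eta_c\rR\nu_*(\cM\otimes\cP)\simeq\nu_*(\cM\otimes\cP)[0],\]
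and $\HH(\cM):=(\nu_*(\cM\otimes\cP),\nu_*(1\otimes\Theta))$ is a twisted Hitchin-small Higgs bundle of rank $r$.
\item Let $(\cH,\theta)$ be a twisted Hitchin-small Higgs bundle of rank $r$. Then
\[\MM(\cH,\theta):=(\cH\otimes\cP)^{\theta\otimes1+1\otimes\Theta=0}\]
is a Hitchin-small integral $v$-bundle of rank $r$.
\item The functors $\HH$ and $\MM$ are quasi-inverse equivalences, compatible with tensor products and duals.
\end{enumerate}
\end{thm}

The proof has three steps.
\begin{enumerate}
\item[(i)] The logarithmic lifts of the map $\cO_\fX\to\Op$ form an affine space with explicit coordinates $y_i$. We take for $\cP$ the completed divided power algebra on $Y_i=(\zeta_p-1)y_i$.
\item[(ii)] The Galois group of a toric tower translates $Y_i$ by $c$. Translation minus the identity is $c\,\partial/\partial Y_i$ times an automorphism, so the Poincar\'e lemma controls $\rR\nu_*\cP$.
\item[(iii)] The matrix $\exp(-\sum\theta_iY_i)$ shows that $\MM(\cH,\theta)\otimes\cP=\cH\otimes\cP$. Every Hitchin-small bundle is locally of the form $\MM(\cH,\theta)$, so the projection formula reduces the theorem to (ii).
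\end{enumerate}

\begin{rmk}
Step (i) replaces the study of log structures on perfectoid rings, the logarithmic cotangent complex and the integral Faltings extension in \cite[\S2.1, \S3]{SW}. Steps (ii) and (iii) replace the decompletion and the two local correspondences of \cite[\S4.1, \S4.3]{SW}, together with the cohomology computation with coefficients that is imported there from \cite[Prop.~3.4]{MW}.

The bound $[0,d]$ is a separate matter. Comparison with group cohomology, as used in \cite[\S5.1]{SW}, gives it only up to almost zero sheaves. We prove the exact bound in \S\ref{ssec:bound}, and nothing else depends on that subsection.
\end{rmk}

\begin{rmk}
Most of the ingredients have appeared before. The torsor of lifts is the Higgs--Tate torsor of Abbes and Gros \cite{AGT}, modelled on Ogus--Vologodsky \cite{OV}. The formalism of step (iii) is close to the twisting in \cite{AGT26}. Divided powers with the factor $\zeta_p-1$ come from \cite{MW,AHLBa}. The matrix $\exp(-\sum\theta_iY_i)$ is used in \cite{MW,SW}, and the projection formula occurs in the proof of \cite[Cor.~5.7]{SW}, after the local correspondence has been established. The factorization in step (ii) and the removal of almost zero errors adapt arguments from \cite[\S12 and Lem.~8.11]{BMS}. What we add is an arrangement in which these suffice, and the proof of the exact degree bound.
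\end{rmk}

\subsubsection{The correspondence of stacks}
Let $\mathrm{LS}_r$ and $\mathrm{HIG}_r$ be the $v$-stacks that send $S\in\mathrm{Perfd}$ to the groupoids of $v$-bundles and of Higgs bundles of rank $r$ on $X_S$ \cite{Heu22}. Both map to the Hitchin base. Their \emph{Hitchin-small loci} are defined by asking that, for $1\le j\le r$, the $j$-th coefficient of the characteristic polynomial lie in
\begin{equation}\label{equ:small}
(\zeta_p-1)^j\,\fm\cdot\rH^0\big(\fX_S,\mathrm{Sym}^j(\Omega^{1,\log}_{\fX_S}\{-1\})\big).
\end{equation}

\begin{thm}[{\cite[Th.~1.6]{SW}}; Theorem \ref{thm:stack}]\label{thm:main2}
The lifting $\wt\fX$ determines an equivalence of stacks $\mathrm{LS}_r^{\text{\rm H-sm}}\simeq\mathrm{HIG}_r^{\text{\rm H-sm}}$ over the Hitchin base.
\end{thm}

The functor is again $\MM$. For essential surjectivity we untwist a $v$-bundle by its canonical Higgs field \cite{RC,HX}, as Heuer does for proper varieties \cite{Heu23}. No lattice has to be constructed.

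\subsection{Organization}
Charts and small objects are recalled in \S\ref{sec:setup}. The period sheaf is constructed in \S\ref{sec:period} and its cohomology is computed in \S\ref{sec:local}. The two theorems are deduced in \S\ref{sec:global}.

\subsection{Notations}\label{ssec:notation}
Let $K$ be a complete discretely valued extension of $\bQ_p$ with perfect residue field $\kappa$. Let $C$ be a completed algebraic closure of $K$, let $\fm$ be the maximal ideal of $\cO_C$, and let $\mathrm{Perfd}$ be the category of affinoid perfectoid spaces over $C$. Fix compatible rational powers of $p$ and compatible primitive roots of unity $\zeta_{p^n}$. They define $\varpi^a=(p^a,p^{a/p},\dots)$ and $\epsilon=(1,\zeta_p,\dots)$ in $C^\flat$.

Let $\xi$ generate the kernel of $W(\cO_C^\flat)\otimes_{W(\kappa)}\cO_K\to\cO_C$. The twist $\{n\}$ is trivialized by $\xi^n$. We write $\Oh$ and $\Op$ for the structure sheaves in the $v$-topology, and $\bA_2$ for the sheaf
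\[\Spa(B,B^+)\longmapsto\big(W(B^{\flat+})\otimes_{W(\kappa)}\cO_K\big)/\xi^2.\]
It is an extension of $\Op$ by $\xi\Op\cong\Op$, and its value on $\Spa(C,\cO_C)$ is $\mathbf A_{2,K}$. These rings and their quotients carry the log structure induced by $x\mapsto[x]$ on $B^{\flat\times}\cap B^{\flat+}$.

Define $\rho=\rho_K\in\cO_C$ by
\[[\epsilon]=1+\rho\xi\quad\text{in }\mathbf A_{2,K}.\]
Thus $t=\rho\xi$ trivializes the Tate twist. The element $\rho$ is nonzero. It is divisible by $\zeta_p-1$, because $([\epsilon]-1)/([\epsilon^{1/p}]-1)$ is a multiple of $\xi$. We shall use that $(\zeta_p-1)^{n-1}/n!\in\cO_C$ for $n\geq1$.

For a $p$-complete module $N$, let $N[Y]^\wedge_\pd$ be the module of series $\sum_{J\in\bN^d}a_JY^{[J]}$ with $a_J\in N$ tending to $0$, where $Y^{[J]}=\prod_iY_i^{j_i}/j_i!$. Put $\partial_i=\partial/\partial Y_i$.

\section{Basic set-up}\label{sec:setup}

Fix $S=\Spa(A,A^+)\in\mathrm{Perfd}$. From now on $\fX$, $\wt\fX$ and $X$ denote the base changes to $A^+$, $\bA_2(S)$ and $S$. The \emph{absolute case} is $S=\Spa(C,\cO_C)$, which is the case of Theorem \ref{thm:main}. We identify the \'etale sites of $\fX$ and $\wt\fX$, and put $\Omega=\Omega^{1,\log}_{\fX/A^+}\{-1\}$.

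\subsection{Charts and towers}
By semi-stability, $\fX$ has an \'etale cover by \emph{small affines} $\fU=\Spf R$. These come with a $p$-completely \'etale map
\[R^\square=A^+\langle T_0,\dots,T_k,T_{k+1}^{\pm1},\dots,T_d^{\pm1}\rangle/(T_0\cdots T_k-p^a)\longrightarrow R.\]
The log structure is generated by units, by that of the base, and by sections $e_0,\dots,e_k$ above $T_0,\dots,T_k$ with product $\varpi^a$. The forms $\omega_i=\dlog T_i/\xi$, for $1\le i\le d$, are a basis of $\Omega$. Let $U$ be the generic fiber of $\fU$, and let $\Spf\wt R\to\wt\fX$ be the \'etale lifting of $\fU$.

After \'etale localization, which we always allow, the $e_i$ lift to the log structure of $\wt\fX$. The product of the lifts differs from $\varpi^a$ by an element of $1+\xi\wt R$, which we absorb into the lift of $e_0$. Let $\wt T_0,\dots,\wt T_k\in\wt R$ be the corresponding functions, and lift the other $T_i$ arbitrarily. We obtain a map
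\begin{equation}\label{equ:chart}
\bA_2(S)\langle\wt T_0,\dots,\wt T_k,\wt T_{k+1}^{\pm1},\dots,\wt T_d^{\pm1}\rangle/(\wt T_0\cdots\wt T_k-[\varpi^a])\longrightarrow\wt R.
\end{equation}
It is $p$-completely \'etale, since this holds modulo $\xi$ and both formal schemes are flat over $\bA_2(S)$. The log structure of $\Spf\wt R$ is generated by units, by that of the base and by the lifts of the $e_i$.

Let $U_\infty\to U$ be the usual affinoid perfectoid tower, obtained by adjoining systems of $p$-power roots $T_i^\flat$ with $T_0^\flat\cdots T_k^\flat=\varpi^a$ \cite[\S3]{CK}. It is a torsor under $\Gamma=\bigoplus_{i=1}^d\bZ_p\gamma_i$, where $\gamma_iT_j^\flat=\epsilon^{\delta_{ij}}T_j^\flat$ for $1\le i,j\le d$. We write $\gamma^n=\prod\gamma_i^{n_i}$ for $n\in\bZ_p^d$. Recall that
\[R_\infty:=\Op(U_\infty)=R\,\widehat\otimes_{R^\square}R^\square_\infty,\]
where $R_\infty^\square$ has as topological $A^+$-basis the monomials $T^\alpha$ with $\alpha\in\bZ[1/p]^{d+1}$ and $\min(\alpha_0,\dots,\alpha_k)=0$. (No integral closure is needed. Gauss valuations bound the coefficients in this basis, and being integrally closed in the generic fiber is preserved by \'etale base change and completion.) Each monomial is an eigenvector for $\Gamma$, and the invariant ones span $R^\square$. Hence
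\begin{equation}\label{equ:eigen}
R_\infty=\widehat\bigoplus_\chi R_\chi,\qquad R_1=R,
\end{equation}
where $\chi$ runs over the characters of $\Gamma$ of finite order and $\Gamma$ acts on $R_\chi$ through $\chi$.

\subsection{Hitchin-small objects}
\begin{dfn}[{\cite[Def.~4.1, 5.1, 5.2]{SW}}]\label{dfn:small}\leavevmode
\begin{enumerate}
\item A \emph{twisted Hitchin-small Higgs bundle} is a vector bundle $\cH$ on $\fX_\et$ with a linear map $\theta:\cH\to\cH\otimes\Omega$ such that locally $\theta=\sum\theta_i\otimes\omega_i$ with commuting, topologically nilpotent $\theta_i$.
\item A \emph{Hitchin-small integral $v$-bundle} of rank $r$ is an $\Op$-module $\cM$ on $X_v$ with the following property on the members of a cover by small affines. The restriction $\cM|_{U_\infty}$ has a basis in which each $\delta\in\Gamma$ has matrix $\exp(-cA_\delta)$, with $A_\delta\in\Mat_r(R)$ topologically nilpotent.
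\end{enumerate}
\end{dfn}

\begin{rmk}
In \cite{SW} condition (2) is phrased in terms of the module $\cM(U_\infty)$, and is used with the understanding that its basis generates $\cM|_{U_\infty}$ (see the proof of Lemma 5.6 there). This reading is necessary. On the torus, the dual of the invertible ideal $(p,T-1)\Op$ strictly contains $\Op$ but has the same sections on $U_\infty$, so $\HH$ would not distinguish the two.
\end{rmk}

\section{The period sheaf}\label{sec:period}

\subsection{Logarithmic lifts}
\begin{dfn}
Let $\cL$ be the sheaf on $X_v$ of $\bA_2(S)$-algebra maps $s:\nu^{-1}\cO_{\wt\fX}\to\bA_2$ that lift $\nu^{-1}\cO_\fX\to\Op$ and satisfy
\begin{equation}\label{equ:log}
s(\wt f)\in[f^\flat]\,(1+\xi\Op)
\end{equation}
for every function $\wt f$ coming from the log structure of $\wt\fX$. Here $f^\flat$ is a system of $p$-power roots, chosen $v$-locally, of the image $f\in\Op$ of $\wt f$.
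\end{dfn}

As $f$ is invertible in $\Oh$, the element $[f^\flat]$ is a non-zero-divisor. For the same reason, another choice of roots multiplies it by a $\bZ_p$-power of $[\epsilon]$, which does not affect \eqref{equ:log}. The condition is multiplicative in $\wt f$, and it is automatic for units and for functions coming from the base. On a small affine it therefore only concerns $\wt T_0,\dots,\wt T_k$.

The difference of two lifts $s,s'$ is a continuous derivation from $\cO_\fX$ to $\xi\Op$. Since logarithmic and ordinary differentials agree after inverting $p$, it defines a linear form $\langle s-s',\cdot\rangle:\Omega\to\Oh$.

\begin{lem}\label{lem:torsor}
Over $U_\infty$, the formulas
\begin{equation}\label{equ:coord}
s(\wt T_i)=[T_i^\flat]\,(1-\xi\,y_i(s)),\qquad 1\le i\le d,
\end{equation}
define an isomorphism $(y_1,\dots,y_d):\cL\to(\Op)^d$, and $\gamma^n(y_i)=y_i+n_i\rho$. Let $y_i'$ be the coordinates given by another lifted chart and choice of roots, with $\omega'_i=\sum_ja_{ij}\omega_j$. Then, where both are defined,
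\begin{equation}\label{equ:change}
y_i'=b_i+\sum_ja_{ij}y_j\qquad\text{with }b_i\in\Op.
\end{equation}
\end{lem}

\begin{proof}
As \eqref{equ:chart} is \'etale, a lift of the ring map is the same as a choice of lifts $s(\wt T_i)$ of the $T_i$ with $s(\wt T_0)\cdots s(\wt T_k)=[\varpi^a]$. Given \eqref{equ:coord}, this equation has the unique solution $s(\wt T_0)=[T_0^\flat](1+\xi(y_1+\dots+y_k))$, which satisfies \eqref{equ:log}. This proves the first claim. The second follows from $\gamma^n[T_i^\flat]=[T_i^\flat](1+n_i\rho\xi)$.

If $s_0$ is the lift with coordinates $0$, then $y_i(s)=\langle s_0-s,\omega_i\rangle$. It follows that $y_i'(s)-y_i'(s_0)=\langle s_0-s,\omega_i'\rangle$, which is \eqref{equ:change} with $b_i=y_i'(s_0)$.
\end{proof}

\subsection{Divided power functions}
Put $Y_i=(\zeta_p-1)y_i$. Over $U_\infty$, let $\cP_0$ be the $\Op$-span of the $Y^{[J]}$ in the sheaf of functions $\cL\to\Oh$. It is an algebra. The $Y^{[J]}$ are a basis, since a polynomial over a $\bQ$-algebra is determined by its values on $\bZ^d$. Let
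\[\Theta=\sum_i\partial_i\otimes\omega_i:\cP_0\longrightarrow\cP_0\otimes_{\cO_\fX}\Omega.\]
By \eqref{equ:change} we have $Y_i'=(\zeta_p-1)b_i+\sum a_{ij}Y_j$. The divided powers of $(\zeta_p-1)b_i$ lie in $\Op$, and $\Theta(Y_i')=\omega_i'$. So $\cP_0$ and the derivation $\Theta$ do not depend on the choices, and are defined on all of $X_v$.

\begin{dfn}
The \emph{period sheaf} is $\cP=\varprojlim_n\cP_0/p^n$, with the Higgs field induced by $\Theta$.
\end{dfn}

By construction, for affinoid perfectoid $V$ over $U_\infty$ we have
\begin{equation}\label{equ:P}
\cP(V)=\Op(V)[Y]^\wedge_\pd,\qquad\text{and}\qquad\gamma^n(Y_i)=Y_i+n_ic\ \text{ in }\cP(U_\infty).
\end{equation}
We shall use the \emph{Poincar\'e lemma}: the Koszul complex of $\partial_1,\dots,\partial_d$ on $N[Y]^\wedge_\pd$ is a resolution of $N$. It is proved by integrating one variable at a time, by $Y_i^{[j]}\mapsto Y_i^{[j+1]}$. In particular, the Higgs complex of $\cP$ is a resolution of $\Op$.

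\section{Cohomology of the period sheaf}\label{sec:local}

\subsection{A local computation}
\begin{prop}\label{prop:coh}
We have $\nu_*\cP=\cO_\fX$. In the absolute case, $\rR^i\nu_*\cP$ is killed by $c$ for $i>0$.
\end{prop}

\begin{proof}
Fix a small affine. The continuous cohomology of $\Gamma$ on
$\cP(U_\infty)=\widehat\bigoplus_\chi R_\chi[Y]^\wedge_\pd$
is computed by the Koszul complex of the $\gamma_j-1$ \cite[Lem.~7.3]{BMS}. By \eqref{equ:P}, $\gamma_j$ acts on the summand of $\chi$ as $\chi(\gamma_j)\exp(c\partial_j)$. Write
\[\exp(c\partial_j)=1+c\,\partial_ju_j,\qquad u_j=\sum_{n\ge0}\frac{c^n}{(n+1)!}\,\partial_j^n.\]
As $c^n/(n+1)!\in\rho^n\cO_C$, the operator $u_j$ is congruent to $1$ modulo $\rho$, hence invertible.

If $\chi\ne1$, choose $j$ with $\zeta=\chi(\gamma_j)\neq1$. Then $\zeta-1$ divides $\zeta_p-1$, and
\[\gamma_j-1=(\zeta-1)\Big(1+\frac{\zeta c}{\zeta-1}\,\partial_ju_j\Big).\]
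The second factor is congruent to $1$ modulo $\rho$. So the Koszul complex of this summand has no $\rH^0$, and multiplication by $\zeta_p-1$ on it is null-homotopic. The same then holds for the completed sum over all $\chi\ne1$.

If $\chi=1$, we can remove the commuting automorphisms $u_j$ from the Koszul complex. What remains is the Koszul complex $D^\bullet$ of the $\partial_j$ on $R[Y]^\wedge_\pd$, with its differential multiplied by $c$. Let $Z^i\subset D^i$ be the cycles. The Poincar\'e lemma now gives $\cP(U)=\cP(U_\infty)^\Gamma=R$, which is the first claim, and
\begin{equation}\label{equ:group}
\rH^i(\Gamma,\cP(U_\infty))=Z^i/cZ^i\ \oplus\ (\text{a module killed by }\zeta_p-1)\qquad(i>0).
\end{equation}

Over $U_\infty$, the sheaf $\cP$ is a completed direct sum of copies of $\Op$. It is therefore almost acyclic on the affinoid perfectoids $U_\infty\times\Gamma^n$, by \cite[Prop.~8.8]{Sch17}. By the Cartan--Leray spectral sequence, the kernel and cokernel of
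\begin{equation}\label{equ:CL}
g:\rH^i(\Gamma,\cP(U_\infty))\longrightarrow\rH^i_v(U,\cP)
\end{equation}
are killed by $\fm$.

In the absolute case $R$ is the ring of power-bounded functions on $U$, because $R/\fm R$ is reduced. So no nonzero element of $R/c$ is killed by $\fm$. The same is true of $Z^i/cZ^i$, which embeds in the free $R/c$-module $D^i/c$ because $D^i/Z^i$ is torsion-free.

Let $x\in\rH^i_v(U,\cP)$ with $i>0$. Write $\rho x=g(z')$ and put $z=(\zeta_p-1)z'$. Then $cx=g(z)$, and $z\in Z^i/cZ^i$ by \eqref{equ:group}. For $\lambda\in\fm$ we have $g(\lambda z)=c\cdot\lambda x=0$, since $\lambda x$ is in the image of $g$ and $c$ kills \eqref{equ:group}. So $z$ is killed by $\fm^2=\fm$. Hence $z=0$ and $cx=0$.
\end{proof}

\subsection{Vanishing above the dimension}\label{ssec:bound}
By \eqref{equ:CL}, $\rH^i_v(U,\cP)$ is killed by $\fm$ for $i>d$. To obtain exact vanishing we compare $\Ob=\Op/\fm\Op$ with nearby cycles, in the spirit of the $p$-adic Riemann--Hilbert functor of Bhatt and Lurie (see \cite{Bha20}). We use three general theorems.
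\begin{enumerate}
\item[(A)] On a rigid or perfectoid space, the $v$-cohomology of $\Op/p^b$ equals the \'etale cohomology of $\cO^+/p^b$, for rational $b>0$ \cite[Prop.~1.3, 2.14]{Heu26}. Letting $b\to0$ gives the same for $\Ob$ on affinoids.
\item[(B)] Let $\Lambda$ be an $\bF_p$-algebra. A $\Lambda$-module $N$ with a Frobenius-semilinear bijection $\varphi$ is \emph{algebraic} if each element is killed by some $\varphi^n+a_1\varphi^{n-1}+\dots+a_n$ with $a_j\in\Lambda$. The functor sending $N$ to the sheaf $\Sol(N):\Lambda'\mapsto(N\otimes_\Lambda\Lambda')^{\varphi=1}$ is an equivalence from algebraic modules to \'etale $\bF_p$-sheaves on $\Spec\Lambda$ \cite[Th.~1.0.2]{BL}.
\item[(C)] For a finitely presented $\cO_C$-scheme, the nearby cycles of $\bF_p$ agree with those of its formal completion \cite[Th.~3.5.13]{Hub}. They vanish above the dimension of the generic fiber, by Artin's theorem on affine varieties \cite[XIV, 3.2]{SGA}.
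\end{enumerate}

\begin{prop}\label{prop:bound}
In the absolute case, $\rR^i\nu_*\cP=0$ for $i>d$.
\end{prop}

\begin{proof}
Fix $i>d$ and a connected small affine $\fU=\Spf R$. As $\fm$ is an increasing union of principal ideals, $\rH^i_v(U,\fm\cP)=\fm\otimes\rH^i_v(U,\cP)=0$. The $Y^{[J]}$ are $\Gamma$-invariant modulo $c$, so $\cP/\fm\cP$ is a direct sum of copies of $\Ob$ on $U$. It thus suffices to show that $N=\rH^i_v(U,\Ob)$ is zero.

The \'etale stalks of $\Ob$ are valuation rings of characteristic $p$ with algebraically closed fraction field. So the Frobenius $\varphi$ of $\Ob$ is bijective, and $\varphi-1$ is surjective with kernel $\bF_p$. By (B), applied to the noetherian ring $\overline R=R/\fm R$, it is enough to prove two claims.

\emph{Claim 1: $\Sol(N)=0$.} Choose a $v$-hypercover of $U$ by strictly totally disconnected spaces $\Spa(B_n,B_n^+)$. By (A), $N$ is the $i$-th cohomology of $B^+_\bullet/\fm B_\bullet^+$. Let $\Spf R'\to\fU$ be \'etale, with generic fiber $U'$. The pullback of the hypercover to $U'$ is again strictly totally disconnected, with rings $B_n^+\widehat\otimes_RR'$. By flatness, $\rH^i_v(U',\Ob)=N\otimes_RR'$. The Artin--Schreier sequence now shows that $\rH^i_\et(U',\bF_p)$ surjects onto $(N\otimes_RR')^{\varphi=1}$. So $\Sol(N)$ is a quotient of the $i$-th sheaf of nearby cycles. This sheaf vanishes by (C), since $\fU$ is the completion of an \'etale scheme over the uncompleted chart.

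\emph{Claim 2: $N$ is algebraic.} The ring $R[1/p]$ is a domain. Let $B$ run over the finite $R[1/p]$-subalgebras of an algebraic closure of its fraction field, and let $V_B^\bullet$ be the \v Cech nerve of the $v$-cover $\Spa(B,B^\circ)\to U$. Descent and (A) give a $\varphi$-equivariant spectral sequence of $\overline R$-modules
\[E_1^{n,q}=\varinjlim_B\rH^q_\et(V_B^n,\cO^+/\fm)\ \Longrightarrow\ \rH_v^{n+q}(U,\Ob).\]
The ring $\varinjlim_B\cO(V_B^n)$ is integral over an absolute integral closure of $R[1/p]$, so its residue fields are algebraically closed. By Krasner's lemma, so is the union of the completed residue fields at any compatible system of points of the $V_B^n$. By quasi-compactness, every affinoid \'etale map to $V_B^n$ thus becomes a local isomorphism when $B$ is enlarged. In the colimit we may therefore replace \'etale by analytic cohomology.

Now $(|V_B^n|,\cO^+)$ is the inverse limit of the formal models of $V_B^n$ that are proper over $\fU$. Hence $E_1^{n,q}$ is a filtered colimit of modules $\rH^q(Z,\cO_Z)$, with their Frobenius, for proper $\overline R$-schemes $Z$. These modules are finite over $\overline R$, so each of their elements is killed by a monic polynomial in $\varphi$. That property passes to filtered colimits, subquotients and extensions, and hence to $N$.
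\end{proof}

\begin{rmk}\label{rmk:base}
For general $S$, \eqref{equ:group} and \eqref{equ:CL} show that $\rR^i\nu_*\cP$ is killed by $c\fm$ for $i>0$ and by $\fm$ for $i>d$. We claim no more than this. The relative statement \cite[Th.~5.4]{SW} also asserts the $\rL\eta_c$ formula and the exact degree bound over $S$, but the latter fails in that generality. Take $d=0$ and $S=\Spa(L,\cO_L)$, where $L$ is the completion of $C(T^{1/p^\infty})$ for a Gauss norm with $1<|T|\notin|C|$. Then $\cP=\Op$, and
\[\rR^1\nu_*\Op=\rH_v^1(S,\Ob)=\Hom_{\rm cont}(\mathrm{Gal}(\overline L/L),\cO_C/\fm).\]
This is nonzero, because $x^p-x=T^\flat$ has no solution in $L^\flat$.
\end{rmk}

\section{The correspondence for Hitchin-small objects}\label{sec:global}

\subsection{The integral correspondence}
\begin{prop}\label{prop:exp}
Let $(\cH,\theta)$ be twisted Hitchin-small. Over $U_\infty$, the operator $E=\exp(-\sum\theta_iY_i)$ induces an isomorphism $\cH\otimes\Op\to\MM(\cH,\theta)$, and
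\begin{equation}\label{equ:action}
\gamma^n(E)=E\cdot\exp\Big(-c\sum n_i\theta_i\Big).
\end{equation}
On $X_v$, multiplication is an isomorphism
\begin{equation}\label{equ:iso}
(\MM(\cH,\theta)\otimes\cP,\ 1\otimes\Theta)\xrightarrow{\ \sim\ }(\cH\otimes\cP,\ \theta\otimes1+1\otimes\Theta).
\end{equation}
\end{prop}

\begin{proof}
Since $\theta^J\to0$, the series $E=\sum_J(-\theta)^JY^{[J]}$ is a $\cP$-linear automorphism of $\cH\otimes\cP$ over $U_\infty$, with inverse $\exp(\sum\theta_iY_i)$. It satisfies
\[(\theta_i+\partial_i)\circ E=E\circ\partial_i.\]
As the common kernel of the $\partial_i$ is $\cH\otimes\Op$, we get $\MM(\cH,\theta)=E(\cH\otimes\Op)$. Under this identification the map \eqref{equ:iso} is $E$, so it is bijective. It respects the Higgs fields because $\Theta$ is a derivation. Formula \eqref{equ:action} follows from \eqref{equ:P}.
\end{proof}

\begin{thm}\label{thm:integral}
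For every $S$, the functors $\HH$ and $\MM$ are quasi-inverse equivalences between the two categories of Definition \ref{dfn:small}, compatible with ranks, tensor products and duals. In the absolute case, for every Hitchin-small $\cM$ the complex $\rR\nu_*(\cM\otimes\cP)$ lies in degrees $[0,d]$, and $\rL\eta_c\rR\nu_*(\cM\otimes\cP)\simeq\nu_*(\cM\otimes\cP)[0]$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:exp}, $\MM(\cH,\theta)$ is Hitchin-small of the same rank as $\cH$, with $A_{\gamma^n}=\sum n_i\theta_i$. By \eqref{equ:iso} and the projection formula,
\begin{equation}\label{equ:proj}
\rR\nu_*(\MM(\cH,\theta)\otimes\cP)\simeq\cH\otimes\rR\nu_*\cP.
\end{equation}
We have $\nu_*\cP=\cO_\fX$, and $\Theta$ vanishes on it. So in degree $0$ this is a natural isomorphism $\HH(\MM(\cH,\theta))\cong(\cH,\theta)$.

Now let $\cM$ be Hitchin-small. Choose a small affine and a basis as in Definition \ref{dfn:small}, and put $\theta_i=A_{\gamma_i}$. The matrices $\exp(-c\theta_i)$ commute, since their entries are $\Gamma$-invariant and $\Gamma$ is abelian. As $v_p(c)>1/(p-1)$, we may take logarithms, so the $\theta_i$ commute. Put $\theta=\sum\theta_i\otimes\omega_i$. By \eqref{equ:action}, $\cM$ and $\MM(\cO_\fU^r,\theta)$ have the same descent datum along $U_\infty\to U$, and hence
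\[\cM|_U\cong\MM(\cO_\fU^r,\theta).\]
It follows that $\HH(\cM)$ is twisted Hitchin-small of rank $r$. It also follows that the multiplication map $\HH(\cM)\otimes\cP\to\cM\otimes\cP$ is an isomorphism of Higgs modules, because it is locally the inverse of \eqref{equ:iso}. Taking the kernels of the Higgs fields gives a natural isomorphism $\MM(\HH(\cM))\cong\cM$.

Multiplication in $\cP$ defines a map $\MM(\cH,\theta)\otimes\MM(\cH',\theta')\to\MM((\cH,\theta)\otimes(\cH',\theta'))$. It is an isomorphism, because the operator $E$ of a tensor product is the tensor product of the operators $E$. Also $\MM(\cO_\fX,0)=\Op$. So $\MM$ is a tensor equivalence, and therefore preserves duals.

Finally, by \eqref{equ:proj} the complex $\rR\nu_*(\cM\otimes\cP)$ is locally a sum of $r$ copies of $\rR\nu_*\cP$. In the absolute case, it lies in degrees $[0,d]$ by Proposition \ref{prop:bound}. By Proposition \ref{prop:coh}, its $\rH^0$ is torsion-free and its other cohomology sheaves are killed by $c$. We conclude by the formula $\rH^i(\rL\eta_cD)\cong\rH^i(D)/\rH^i(D)[c]$ of \cite[Lem.~6.4]{BMS}.
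\end{proof}

This proves Theorem \ref{thm:main}.

\subsection{The correspondence of stacks}
We first recall the local theory on the generic fiber, which underlies the definition of the Hitchin map $\wt h$ for $v$-bundles. It involves neither $\fX$ nor $\wt\fX$.

Let $W$ be an affinoid \'etale over $X$. Let $T=(T_1,\dots,T_d)$ be units on $W$ whose logarithmic differentials form a basis, and let $\vartheta=\sum\vartheta_i\otimes\dlog T_i/t$ be a Higgs field on $\cO_W^r$. On the tower of $p$-power roots of $T$, the rule
\[\gamma^n\longmapsto\exp\Big(-\sum n_i\vartheta_i\Big)\]
is a cocycle on a small open subgroup of $\bZ_p^d$. It defines a $v$-bundle $\cE_T(\vartheta)$ on a finite \'etale cover of $W$, and $\vartheta$ descends to a Higgs field on this bundle. We call $T$ \emph{toric} if it is a toric chart in the sense of \cite{Heu22}; in particular $|T_i|=1$. Let $\pi:X_v\to X_\et$ be the projection. We use the following facts.
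\begin{enumerate}
\item[(H1)] One has $\pi_*\Oh=\cO_X$ and $\rR^1\pi_*\Oh(1)\cong\Omega^1_{X/S}$, the Kummer class of a unit $f$ corresponding to $\dlog f$ (\cite[Prop.~3.23, Lem.~3.24]{Sch13}, \cite[\S2]{Heu22}).
\item[(H2)] Wherever a $v$-bundle $\cM$ is isomorphic to $\cE_T(\vartheta)$ with $T$ toric, $\wt h(\cM)$ is the characteristic polynomial of $\vartheta$ \cite[\S\S4--6]{Heu22}.
\item[(H3)] Every $v$-bundle $\cM$ has a canonical Higgs field $\vartheta_\cM$. The pair $(\cM,\vartheta_\cM)$ is \'etale locally isomorphic to some $(\cE_T(\vartheta),\vartheta)$ with $T$ toric (\cite[Th.~6.5]{Heu22}, \cite[\S1.2, \S4]{HX}).
\end{enumerate}
We use the sign convention of \cite{SW}. The opposite one gives the same Hitchin-small locus.

Semi-stable coordinates need not be toric, so we need a change of chart. The argument is of the kind used in \cite[\S4]{Heu22}.

\begin{lem}\label{lem:chart}
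Let $T$ and $T'$ be systems of units on $W$ as above, with $T'$ toric. Then $(\cE_T(\vartheta),\vartheta)$ and $(\cE_{T'}(\vartheta),\vartheta)$ are \'etale locally isomorphic.
\end{lem}

\begin{proof}
Write $\dlog T_i=\sum_ja_{ij}\dlog T'_j$. The components of $\vartheta$ for $T'$ are then $\vartheta_j'=\sum_ia_{ij}\vartheta_i$. Let $\wt W$ be the product of the two towers. It is affinoid perfectoid, with group $\bZ_p^d\times\bZ_p^d$. By (H1), after \'etale localization the cocycle $\sigma=(n,n')\mapsto n_i-\sum_ja_{ij}n_j'$ has trivial class in $\rH^1_v(W,\Oh)$. It therefore equals $\sigma b_i-b_i$ for some $b_i\in\Oh(\wt W)$.

Functions from finite levels are dense in $\Oh(\wt W)$. After subtracting such a function and restricting $\sigma$ to an open subgroup, we may make $b_i$ as small as we like. Then $F=\exp(\sum b_i\vartheta_i)$ converges, commutes with $\vartheta$, and satisfies
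\[\sigma(F)=F\cdot\exp\Big(\sum n_i\vartheta_i-\sum n'_j\vartheta'_j\Big).\]
The change of basis by $F$ turns the cocycle of $\cE_T(\vartheta)$ into that of $\cE_{T'}(\vartheta)$.
\end{proof}

Toric charts exist locally on $X$. So on a small affine, (H2) and (H3) also hold with its own coordinates $T_1,\dots,T_d$.

\begin{thm}\label{thm:stack}
The functor $(\cH,\vartheta)\mapsto\MM(\cH,(\zeta_p-1)^{-1}\vartheta)$ is an equivalence from Hitchin-small Higgs bundles on $X_\et$ to Hitchin-small $v$-bundles on $X_v$. It preserves ranks and commutes with the Hitchin maps and with base change in $S$.
\end{thm}

Here Hitchin-small refers to \eqref{equ:small}, and $\cH\otimes\cP$ means $\pi^*\cH\otimes_{\Op}\cP$.

\begin{proof}
\emph{The functor.} Put $\theta=(\zeta_p-1)^{-1}\vartheta$. On a small affine write $\theta=\sum\theta_i\otimes\omega_i$, so that $\vartheta_i=c\theta_i$. By \eqref{equ:small}, the characteristic polynomial $f_i$ of $\theta_i$ lies in $R[x]$ and is congruent to $x^r$ modulo $\fm$. The algebra
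\[\Lambda=R[x_1,\dots,x_d]/(f_1(x_1),\dots,f_d(x_d))\]
is finite free over $R$, and the $x_i$ are topologically nilpotent in it. By Cayley--Hamilton it acts on $\cH|_U$ through $x_i\mapsto\theta_i$. The unit $\exp(-\sum x_iY_i)$ of $\Lambda\otimes_RR[Y]^\wedge_\pd$ thus defines the operator $E$, and Proposition \ref{prop:exp} holds with the same proof.

So $\MM(\cH,\theta)$ is a $v$-bundle of rank $r$, and by \eqref{equ:action} it is locally $\cE_T(\vartheta)$. By (H2) its Hitchin invariant is that of $(\cH,\vartheta)$. The functor commutes with base change along $S'\to S$, because by Lemma \ref{lem:torsor} the sheaves $\cL$ and $\cP$ for $S'$ are the restrictions of those for $S$.

\emph{Full faithfulness.} Vector bundles on $U_\et$ are the same as finite projective $R[1/p]$-modules \cite[Th.~8.2.22]{KL}. As $\cP(U)=R$, we get $(\cH\otimes\cP)(U)=\cH(U)$. By \eqref{equ:iso}, a morphism $\MM(\cH,\theta)\to\MM(\cH',\theta')$ extends uniquely to a $\cP$-linear map $\cH\otimes\cP\to\cH'\otimes\cP$ of Higgs modules. Taking sections on small affines shows that this map comes from a unique morphism $(\cH,\theta)\to(\cH',\theta')$.

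\emph{Essential surjectivity.} Full faithfulness also holds over every object of $\fX_\et$, so local preimages glue and we may work on a small affine. Let $\cM$ be Hitchin-small, and write $\vartheta_\cM=(\zeta_p-1)\sum\theta_i\otimes\omega_i$. The characteristic polynomial of $\vartheta_\cM$ is $\wt h(\cM)$, by (H2) and (H3). So an algebra $\Lambda$ as above acts on $\cM|_U$, and $\exp(c\sum n_i\theta_i)$ is defined for every $n\in\bZ_p^d$ and is continuous in $n$.

Let $\gamma^n$ act on $\cM|_{U_\infty}$ by $\exp(c\sum n_i\theta_i)\circ\gamma^n$. This is a new descent datum, and it defines a $v$-bundle $\cN$ on $U$ with commuting endomorphisms $\theta_i$. By (H3) for the coordinates $T$, the new cocycle is trivial \'etale locally on $U$. Since $\pi_*\Oh=\cO_X$, we have $\cN=\pi^*\cH$ for a vector bundle $\cH$ on $U_\et$, and the $\theta_i$ come from $\cH$. The Higgs field $(\zeta_p-1)\theta$ on $\cH$ has characteristic polynomial $\wt h(\cM)$, so it is Hitchin-small. By \eqref{equ:action}, $\MM(\cH,\theta)$ is obtained from $\cN$ by multiplying the action by $\exp(-c\sum n_i\theta_i)$. It is therefore $\cM|_U$.
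\end{proof}

Letting $S$ vary gives Theorem \ref{thm:main2}.

\end{document}
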